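# Running Nonlocal Lagrangians to All Loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhansali and Georgi summed the derivative expansion of the one-loop, minimally subtracted $\beta$ functions of a scalar theory with nonlocal vertices. We prove that this expansion converges at every loop order. If the couplings are analytic for $\sum_i|p_i|<\Lambda$, the contribution of any graph with $E$ internal lines of mass $m$ is analytic for $\sum_i|p_i|+2E|m|<\Lambda$. There it is an integral of the unexpanded couplings over a compact region. For massless fields, running therefore preserves the domain of analyticity to all orders in perturbation theory. These results follow from a bound on counterterms whose exponential rate in the number of derivatives is optimal.

## 1 Introduction

When a heavy particle is removed from a field theory, its propagators survive as momentum dependence in the vertices of the light fields. These vertices are analytic at small momenta. One normally expands them, keeps a few local operators, and runs their coefficients using dimensional regularization and minimal subtraction (MS). If the momenta of interest are not far below the heavy mass, the whole series is needed. Every term has a well-defined $\beta$ function, but the sum of these $\beta$ functions might not exist.

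Bhansali and Georgi [1] performed the sum at one loop, by formal manipulation of the series. They obtained integrals of the nonlocal couplings over Feynman parameters and angles. Their method relies on the absence of subdivergences. At higher loops each counterterm becomes a vertex in a larger graph, so any loss in the radius of convergence is compounded from one order to the next.

Much has since been learned about the individual terms. Scalar effective theories have been renormalized through five loops at low operator dimension [2]. There is a general two-loop formula for interactions with up to two derivatives [3], and anomalous dimensions can be extracted from unitarity cuts [4]. These results do not control the sum over dimensions.

The closest all-order estimates that we know of are those of Hollands and Kopper [5]. Using flow equations, they proved that the operator product expansion of massive $\phi^4$ theory converges at each loop order. Their bounds contain a constant raised to the dimension of the inserted operators, and this constant depends on the loop order. A bound of that kind would allow the radius of convergence to shrink with each loop. Nor can convergence be taken for granted in every scheme. Morris [6] has recently shown that the derivative expansion of the exact renormalization group with a smooth cutoff diverges from two loops on.

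We will show that in massless MS the radius does not shrink at all. For a complex Euclidean momentum, let $|p|$ be the maximum of $|e\cdot p|$ over real unit vectors $e$. For the momenta $\mathbf p=(p_1,\dots,p_N)$ entering a vertex, put

$$|\mathbf p|=\sum_i|p_i|,\qquad \mathcal D_\Lambda=\Big\{\mathbf p:\ \sum_ip_i=0,\ |\mathbf p|<\Lambda\Big\}.\tag{1}$$

**If the couplings are analytic in $\mathcal D_\Lambda$, the derivative expansion of the $\beta$ function of any graph, with any number of loops, converges for $|\mathbf p|+2E|m|<\Lambda$.**

The proof works in position space and borrows three ideas:

- the hard-sphere cutoff of conformal perturbation theory [7];
- the convergence of operator products inside disjoint spheres [8];
- the covering of overlapping balls by a ball whose radius is the sum of theirs [9].

What makes the estimate sharp is that each vertex is given a radius proportional to its number of derivatives.

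In section 2 we explain the mechanism for the one-loop four-point graph, and show by an example that the domain cannot be enlarged. Section 3 treats an arbitrary graph in the massive theory.

## 2 Basic Example

We need a way to estimate many derivatives at once. Given a complex vector $a+ib$, let $\sigma_1\ge\sigma_2$ be the singular values of the real matrix with columns $a,b$. The norm in (1) and its dual under $p\cdot y$ (the Lie norm) are

$$|p|=\sigma_1,\qquad \|y\|=\sigma_1+\sigma_2 .\tag{2}$$

Both reduce to the length for real vectors, and neither is increased by a real linear contraction. We also have $|y^2|=\sigma_1^2-\sigma_2^2$. By Mirsky's inequality [10], adding $y$ to a vector changes $\sigma_1-\sigma_2$ by at most $\|y\|$. Hence for real $x$ and $\|y\|<|x|$,

$$(|x|-\|y\|)^2\le|(x+y)^2|\le\|x+y\|^2 .\tag{3}$$

In particular $(x+sy)^2$ has no zero for $|s|\le1$. Thus $|\arg(x+y)^2|<\pi$, and complex powers of $(x+y)^2$ are holomorphic in $y$.

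**Lemma 1.** *Let $g$ be a homogeneous polynomial of degree $k$ on a normed space of complex dimension $M$, with $|g|\le1$ on the unit ball. Then $g=\sum_jc_j\ell_j^k$, where the $\ell_j$ are linear forms of norm at most one and $\sum|c_j|\le(k+1)^M$.*

*Proof.* Suppose first that the squared norm $u$ is smooth away from the origin and strictly convex. For $g$ holomorphic near the closed ball, the Cauchy–Leray formula [11] states that

$$g(p)=\int_{u(\zeta)=1}\frac{g(\zeta)\,d\sigma(\zeta)}{(1-\ell_\zeta(p))^M},\qquad d\sigma=\frac{\partial u\wedge(\bar\partial\partial u)^{M-1}}{(2\pi i)^M},\tag{4}$$

where $\ell_\zeta=\partial u(\zeta)$ has norm one. The measure is positive by convexity, and taking $g=1$ shows that its mass is one.

The part of (4) of degree $k$ is $\binom{k+M-1}{k}\int g(\zeta)\,\ell_\zeta^k\,d\sigma$. This integral lies in the compact convex hull of the polynomials $\ell^k$ with $\ell$ of norm at most one, which proves the claim. A general norm is a limit of smooth ones. ∎

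As dimensional regularization requires, vertices are functions of scalar products, defined for vectors of any dimension. For $N$ complex vectors, dimension $2N$ is enough. For a homogeneous vertex $G$, let $\|G\|$ be the supremum of $|G|$ over $|\mathbf p|\le1$. Lemma 1 has two consequences.

First, a vertex of degree $k$ can be extended to momenta that do not sum to zero, with $\|G\|$ increased by at most a fixed power of $k+1$. To do this, extend each $\ell_j$ by the Hahn–Banach theorem and average over $O(2N)$. We assume from now on that this has been done.

Second, in integer dimension $D$, Cauchy's inequality along the directions $\ell_j$ gives

$$\big|G(-i\partial_y)F\big|_{y=0}\le(k+1)^{ND}\,\frac{k!}{\rho^k}\,\|G\|\sup_{\|y_i\|<\rho}|F(y_1,\dots,y_N)| .\tag{5}$$

Now join two quartic vertices, of degrees $n_1$ and $n_2$, by two massless lines. Put $n=n_1+n_2$, $\delta=1/(n+2)$ and $r_v=(n_v+1)\delta$, so that $r_1+r_2=1$. Place the vertices at $x_1=r_2x$ and $x_2=-r_1x$. The graph is the integral over $x$ of

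$$J=G_1(-i\partial_y)\,G_2(-i\partial_y)\Big[\Delta(x+y_5-y_7)\,\Delta(x+y_6-y_8)\prod_{i=1}^4e^{ip_i\cdot(x_{v(i)}+y_i)}\Big]_{y=0},\tag{6}$$

where each vertex differentiates the $y$'s of its own legs. In four dimensions $\Delta=1/(4\pi^2x^2)$, and the part $J^{(k)}$ of degree $k$ in $\mathbf p$ scales as $|x|^{k-n-4}$. In $d=4-\epsilon$ the pole comes from $k=n$:

$$\text{Pole}=\frac1\epsilon\,|x|^4\int d\Omega_x\,J^{(n)}(x,\mathbf p).\tag{7}$$

We may evaluate (7) at any $|x|$. **We choose $|x|=1+\delta$, so that spheres of radii $r_1$ and $r_2$ about the two vertices almost touch.** For $\|y\|<r_v$, the propagators are bounded by $\delta^{-2}$ because of (3). The plane waves are bounded by $e^{(1+\delta)|\mathbf p|}$. The factorials in (5) obey

$$n_v!\,r_v^{-n_v}\le(n_v+1)(e\delta)^{-n_v}.\tag{8}$$

At $|\mathbf p|=1/\delta$, the factor $e^{-n}$ from (8) cancels the growth of the plane waves. We project out $J^{(n)}$ by integrating over the phase of $\mathbf p$, and then use homogeneity. The result is

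$$|\epsilon\cdot\text{Pole}|\le C(n+1)^a\,|\mathbf p|^n\,\|G_1\|\,\|G_2\| ,\tag{9}$$

with $C$ and $a$ independent of $n$. No factor of the form $(\text{constant})^n$ appears. The sum over $n_1,n_2$ therefore converges in any $\mathcal D_\Lambda$ in which the couplings are analytic.

No larger radius is possible in general. Consider the exchange of a particle of mass $M$,

$$G_4=\lambda+\kappa\sum_{j=2}^4\frac1{M^2+(p_1+p_j)^2}.$$

Momentum conservation gives $|p_1+p_j|\le|\mathbf p|/2$, so $G_4$ is analytic in $\mathcal D_{2M}$. Take $p_1=p_2=-p_3=-p_4=p$. Each channel contributes to $\beta$ the coefficient of $|k|^{-4}$ in its angle-averaged, expanded integrand, divided by $16\pi^2$. At large $k$ the averages needed are

$$\Big\langle\frac1{(k-p)^2(k\pm p)^2}\Big\rangle=\frac1{k^2(k^2\pm p^2)} .$$

The term of order $\lambda\kappa$ is then

$$\beta_{G_4}\big|_{\lambda\kappa}=\frac{\lambda\kappa}{8\pi^2}\left[\frac1{M^2+4p^2}+\frac2{M^2-p^2}+\frac2{M^2}+\frac4{M^2+p^2}\right].\tag{10}$$

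At $p=0$ this agrees with the local result $3g^2/16\pi^2$ for $g=\lambda+3\kappa/M^2$. It has a pole at $p=iMe/2$, on the boundary of $\mathcal D_{2M}$.

## 3 General Results

With more than two vertices, the spheres cannot all be kept apart. We will merge those that overlap into a single vertex, whose radius is essentially the sum of their radii.

We first fix conventions and extend (5) to complex dimension. Tadpole graphs then show what dependence on the mass to expect. After that we construct the merging procedure, bound the merged vertices, and apply the bound to the counterterms.

### 3.1 Preliminaries

The Euclidean action consists of a free part of mass $m$ and interactions $\mu^{(N-2)\epsilon/2}G_N\phi^N/N!$. Corrections to the kinetic and mass terms are counted in $G_2$. We use neither $\phi\to-\phi$ symmetry nor Bose symmetry, so the results also cover several fields of equal mass. We set $\mu=1$.

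Fix a one-particle irreducible (1PI) graph $\Gamma_0$ with $V$ vertices, $E$ internal lines and $L\ge1$ loops. Let its vertices $G_v$ be homogeneous of degrees $n_v$. Put

$$n=\sum_vn_v,\qquad \delta=\frac1{n+V},\qquad\theta=1+\delta,\qquad r_v=(n_v+1)\delta,\qquad \epsilon_0=\frac1{4E} .\tag{11}$$

For a set $A$ of vertices, let $r_A=\sum_{v\in A}r_v$ and $c_A=\sum_{v\in A}r_vx_v/r_A$. Contracting $A$ produces a vertex of weight $r_A$ at $c_A$.

*Notation.* Below, $\Gamma$ is any connected graph obtained from $\Gamma_0$ by taking subgraphs and contracting. We write $\Gamma[A]$ for the subgraph induced on $A$. The relation $X\lesssim Y$ means $X\le C\delta^{-a}Y$, where **$C$ and $a$ depend only on the graph $\Gamma_0$, including its external legs, and not on the $n_v$.**

*Amplitudes.* Give every half-line $h$ a displacement $y_h$, and put $\xi_h=x_{v(h)}+y_h$. Define

$$J_\Gamma=\prod_vG_v(-i\partial_y)\Big[\prod_{\text{lines }(hh')}\Delta(\xi_h-\xi_{h'})\prod_{\text{legs }i}e^{ip_i\cdot(\xi_i-c_\Gamma)}\Big]_{y=0},\qquad I_\Gamma(\mathbf p)=\int J_\Gamma .\tag{12}$$

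The integral is over the differences $x_v-x_1$. This is the ordinary Feynman integral, with an extra momentum $-(r_v/r_\Gamma)\sum_ip_i$ entering at each vertex. The extra momenta entering any subgraph are again proportional to the weights, so subgraphs obey the same prescription. When $\sum p_i=0$, the weights and the extension of the $G_v$ drop out.

*Renormalization.* We use two standard results [12], valid for $m>0$ and real momenta.

(R1) Replace each propagator by $(q^2+m^2)^{-1-z}$. The amplitude converges for large $\mathrm{Re}\,z$ and is meromorphic in $z$. For $0<|\epsilon|\le\epsilon_0$ it is regular at $z=0$, where it equals the dimensionally regularized amplitude.

(R2) There are unique MS counterterms $Z_\Gamma=\sum_{j=1}^{L_\Gamma}Z_{\Gamma,j}\,\epsilon^{-j}$ for the 1PI graphs such that

$$RI_\Gamma=\sum_\gamma I_{\Gamma/\gamma}[Z]\tag{13}$$

is regular at $\epsilon=0$ for every connected $\Gamma$. Here $\gamma$ runs over families of vertex-disjoint 1PI subgraphs, including the empty family. Each member is contracted to its counterterm. Each $Z_{\Gamma,j}$ is a polynomial in $\mathbf p$ and $m^2$, homogeneous with the superficial degree of divergence.

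Let $S_\Gamma$ be the symmetry factor. Since $\sum_v(N_v-2)-(N-2)=2L$, the $\mu$ independence of the bare couplings gives, at $\epsilon=0$,

$$\mu\frac{dG_N}{d\mu}=\sum_\Gamma\beta_\Gamma,\qquad\beta_\Gamma=\frac{(-1)^{V_\Gamma-1}L_\Gamma}{S_\Gamma}\,Z_{\Gamma,1}.\tag{14}$$

*Integration in $d$ dimensions.* Suppose the real and imaginary parts of the external vectors lie in $\mathbb R^h$. The usual definition [13], applied to one vector at a time, takes $x_i\in\mathbb R^{h+i}$ with last component $u_i$ and sets

$$\int\prod_id^dx_i\,f=\int\prod_i\left[d^{h+i}x_i\,\frac{\pi^{(d-h-i+1)/2}\,|u_i|^{d-h-i}}{\Gamma\big(\frac{d-h-i+1}2\big)}\right]f .\tag{15}$$

The weight is a tempered distribution, entire in $d$. The integral is therefore bounded in terms of a fixed number of derivatives of $f$.

This integral obeys the usual rules for linear changes of variables, interchange of integrations, and differentiation under the integral sign [13]. For large $\mathrm{Re}\,z$, the propagator has as many continuous derivatives as we need and decays exponentially. Inserting its Schwinger representation in (12) then gives the amplitude of (R1).

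*Differentiation in $d$ dimensions.* Derivatives of functions of scalar products are computed with $\delta^\mu_\mu=d$.

**Lemma 2.** *Let $G$ be homogeneous of degree $k$. Let $F$ be a holomorphic function of the scalar products of $y_1,\dots,y_N$ and of a fixed number of other complex vectors. For $d$ in a compact set,*

$$\big|G(-i\partial_y)F\big|_{y=0}\le C(k+1)^a\,\frac{k!}{\rho^k}\,\|G\|\sup_{\|y_i\|<\rho}|F| ,\tag{16}$$

*where $C$ and $a$ depend only on that set and on the numbers of vectors.*

*Proof.* We trade the dimension $d$ for an integer dimension by modifying $G$. Put the other vectors in $\mathbb C^h$ and split $y=(y_\parallel,y_\perp)$. The transverse dimension is $2b=d-h$. Let $Y$ and $P$ be the $N\times N$ Gram matrices of the $y_\perp$ and of the conjugate $p_\perp$.

For symmetric matrices $U$ and $T$, a Gaussian integral gives

$$e^{\mathrm{tr}\,U(\partial_\perp\cdot\partial_\perp)}\,e^{\mathrm{tr}\,TY}\Big|_{y=0}=\det(1-4UT)^{-b}=\sum_\kappa\frac{(b)_\kappa\,C_\kappa(4UT)}{|\kappa|!}.$$

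Here $C_\kappa$ are the zonal polynomials and $(b)_\kappa$ is the generalized Pochhammer symbol [14]. We also have $e^{\mathrm{tr}\,UP}=\sum_\kappa C_\kappa(UP)/|\kappa|!$.

We can therefore write $G=\sum_\kappa G_\kappa$, where $G_\kappa$ is a combination of functions $C_\kappa(UP)$ with coefficients depending on $p_\parallel$. Different $\kappa$ give linearly independent spaces of polynomials in $U$. Comparing the two series shows that the action of $G_\kappa$ at $y=0$ depends on the dimension only through the factor $(b)_\kappa$. So $G$ acts in $d$ dimensions exactly as

$$\tilde G=\sum_\kappa\frac{(b)_\kappa}{(2N)_\kappa}\,G_\kappa$$

acts in $h+4N$ dimensions. By (5), it suffices to prove that $\|\tilde G\|\le C(k+1)^a\|G\|$.

Rotate the $p_\perp$ into $\mathbb C^{2N}$, and let $X$ be the matrix with these vectors as columns. The matrix beta integral ([14], Theorem 7.2.10) states that

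$$\int d\nu_b(B)\,C_\kappa(BT)=\frac{(b)_\kappa}{(2N)_\kappa}\,C_\kappa(T).$$

Here $\nu_b$ is the normalized measure proportional to $\det B^{\,b-N-1/2}\det(1-B)^{N-b-1/2}\,dB$ on real symmetric $2N\times2N$ matrices with $0\le B\le1$. Taking $T=XUX^T$, we find

$$\tilde G(p_\parallel,X)=\int d\nu_b(B)\,G(p_\parallel,B^{1/2}X).\tag{17}$$

The integral converges for $b$ near $N$. By the theorem on complex powers of polynomials [15], $\nu_b$ continues to a meromorphic family of distributions supported in the convex body $0\le B\le1$. On a circle in $b$ that avoids the poles, (17) is thus bounded by a fixed number of $B$ derivatives of the integrand on that body [16].

The integrand is a polynomial in $B$ of degree at most $k$. For $|\mathbf p|\le1$ it is bounded on the body by $\|G\|$, because $B^{1/2}$ is a real contraction. By Markov's inequality for polynomials, each derivative costs at most a factor $Ck^2$. This proves (16) on the circle. For fixed $F$, the expression being bounded is a polynomial in $d$, so (16) also holds inside the circle. ∎

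For an entire vertex $W$ with homogeneous parts $W^{(k)}$, define the Banach norm

$$\|W\|_\rho=\sum_k\frac{k!}{\rho^k}\,\|W^{(k)}\| .$$

Since $\sum_k(k+1)^a\theta^{-k}\lesssim1$, Lemma 2 and Cauchy's inequality give, respectively,

$$\big|W(-i\partial_y)F\big|_{y=0}\lesssim\|W\|_\rho\sup_{\|y_i\|<\theta\rho}|F|,\qquad\qquad\|W\|_\rho\lesssim\sup_{\mathbf p}\,|W(\mathbf p)|\,e^{-\rho|\mathbf p|/\theta}.\tag{18}$$

### 3.2 Tadpole graphs

For a polynomial $g$, the pole of $\int d^dk\,(2\pi)^{-d}g(k)/(k^2+m^2)$ is $-(m^2/8\pi^2\epsilon)\langle g(ime)\rangle$, where the average is over unit four-vectors $e$ (compare [1]).

Take one vertex with external momenta $\pm p$ and $L$ closed lines carrying $k_1,\dots,k_L$, so that $E=L$. Choose $G=(Q^2)^j$ with $Q=p+k_1+\dots+k_L$. Since $Q$ is a partial sum of the momenta at the vertex, $\|G\|\le4^{-j}$ on conserved momenta. Induction on $L$ in (13) gives the leading pole,

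$$Z_{\Gamma,L}=\Big(\frac{m^2}{8\pi^2}\Big)^L\Big\langle\big[(p+ime_1+\dots+ime_L)^2\big]^j\Big\rangle .$$

For $p=iue_0$ with $u>0$, the quantity being averaged has a fixed sign. Keep only the directions within an angle $j^{-1/2}$ of $e_0$. With $n=2j$, this gives

$$|Z_{\Gamma,L}|\ge c_L\,n^{-3L/2}\,m^{2L}\,(|\mathbf p|+2Em)^n\,\|G\| ,\qquad c_L>0.\tag{19}$$

So at no loop order can a general bound on counterterms have a smaller exponential rate than $(|\mathbf p|+2E|m|)^n$. We now prove a bound with exactly this rate.

### 3.3 Merging spheres

Let $s_A$ be the number of vertices of $\Gamma_0$ contained in $A$. Give $A$ the radius

$$\rho_A=\theta^{5s_A}r_A .$$

Then $\delta\le\rho_A\le\bar\rho$, where $\bar\rho=\theta^{5V}=1+O(\delta)$. The powers of $\theta$ leave room for smooth cutoffs.

Fix the positions and a scale $t>0$. Call a set of vertices *bound* if it can be built by the following rules.

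- Single vertices are bound.
- If $A$ and $B$ are disjoint bound sets joined by a line, and $|c_A-c_B|\le t\theta^4(\rho_A+\rho_B)$, then $A\cup B$ is bound.

**Lemma 3.** *If $S$ is bound and $A$ is any nonempty proper subset of $S$, then*

$$|c_A-c_S|+t\theta^4\rho_A\le t\rho_S/\theta .\tag{20}$$

*Proof.* Put $\tau=t\rho_S/(\theta r_S)$. Every proper subset has $t\theta^4\rho_A\le\tau r_A$. It is therefore enough to show, for each set $T$ used in building $S$ and each $A\subset T$, that

$$\Big|\sum_{v\in A}r_v(x_v-c_T)\Big|\le\tau\,r_A\,(r_T-r_A).$$

This is trivial for a single vertex. Let $T$ be formed from $T_1$ and $T_2$, so that $|c_{T_1}-c_{T_2}|\le\tau r_T$. Let $a_i$ and $b_i$ be the weights of $T_i\cap A$ and $T_i\setminus A$. The sum for $T$ equals the sums for $T_1$ and $T_2$, plus $(a_1b_2-a_2b_1)(c_{T_1}-c_{T_2})/r_T$. By induction its length is at most

$$\tau\big(a_1b_1+a_2b_2+|a_1b_2-a_2b_1|\big)\le\tau(a_1+a_2)(b_1+b_2).\qquad∎$$

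Choose a smooth $f$ that vanishes below $\theta^3$ and equals one above $\theta^4$, with $j$th derivative $O(\delta^{-j})$. The hard-sphere factor is

$$H(\Gamma)=\prod_{\{u,v\}}f\Big(\frac{|x_u-x_v|}{t(\rho_u+\rho_v)}\Big),\tag{21}$$

where the product is over pairs of distinct adjacent vertices.

Let $\mathcal P$ denote a partition of the vertices into connected sets, and let $\Gamma/\mathcal P$ be the graph with each $\Gamma[A]$, $A\in\mathcal P$, contracted. A primed sum runs over partitions with at least two blocks. A dot denotes $t\,\partial/\partial t$. Define $\chi$ and $\psi$ recursively by

$$\sum_{\mathcal P}H(\Gamma/\mathcal P)\prod_{A\in\mathcal P}\chi(\Gamma[A])=1,\tag{22}$$

$$\dot H(\Gamma)+\sum_{A\text{ connected},\ |A|\ge2}H(\Gamma/A)\,\psi(\Gamma[A])=0 .\tag{23}$$

These are smooth functions of the positions, and their derivatives of any fixed order are $\lesssim1$.

**Lemma 4.**

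*(a) $\chi(\Gamma)$ and $\psi(\Gamma)$ vanish unless the set of all vertices is bound.*

*(b) $\psi(\Gamma)$ vanishes unless $|x_u-x_v|\ge t\theta^3(\rho_u+\rho_v)$ for all adjacent $u\ne v$.*

*(c) The two functions are related by*

$$\dot\chi(\Gamma)={\sum_{\mathcal P}}'\,\psi(\Gamma/\mathcal P)\prod_{A\in\mathcal P}\chi(\Gamma[A]).\tag{24}$$

*Proof.* We use induction on the number of vertices.

(a) Suppose the full set is not bound. Start from single vertices and merge for as long as possible. This ends with two or more bound blocks $S_j$, no two of which can merge.

By Lemma 3, adjacent sets $A\subset S_j$ and $B\subset S_k$ with $j\ne k$ satisfy $|c_A-c_B|>t\theta^4(\rho_A+\rho_B)$. It follows that every bound set lies in one block. It also follows that every factor $f$ between different blocks equals one, with $\dot f=0$.

By induction, the only proper subsets that contribute to (22) and (23) are bound. The primed part of the sum (22) thus factorizes into the same sums for the $S_j$, each equal to one. Hence $\chi(\Gamma)=0$.

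Similarly, the terms of (23) other than $\psi(\Gamma)$ add up to a sum over $j$. The $j$th term is the left side of (23) for $\Gamma[S_j]$, multiplied by $\prod_{k\ne j}H(\Gamma[S_k])$. Hence $\psi(\Gamma)=0$.

(b) The term $\dot H(\Gamma)$ has the stated property. Consider a nonzero term $H(\Gamma/A)\psi(\Gamma[A])$ with $A$ proper. Pairs inside $A$ are separated by induction, and pairs outside $A$ are separated by $H$. For $u\in A$ and $v\notin A$, part (a) and Lemma 3 put the sphere of $u$ inside that of $A$, which $H$ separates from the sphere of $v$.

(c) The derivative of (22) determines $\dot\chi$ recursively. Substitute (24) into it and collect the terms containing $\prod_{A\in\mathcal P}\chi(\Gamma[A])$. Their coefficient is the left side of (23) for $\Gamma/\mathcal P$, which vanishes. ∎

### 3.4 Merged vertices

Define the merged vertex

$$W_\Gamma(\mathbf p)=\int\chi(\Gamma)\,J_\Gamma ,$$

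at first for large $\mathrm{Re}\,z$. The region of integration is compact, so $W_\Gamma$ is entire in $\mathbf p$. We set $t=1$ after any differentiation with respect to $t$.

Let $J_{\Gamma/\mathcal P}[W]$ be the integrand (12) of $\Gamma/\mathcal P$, with vertices $W_{\Gamma[A]}$. Multiplying (22) and (24) by $J_\Gamma$ and integrating gives

$$I_\Gamma=W_\Gamma+{\sum_{\mathcal P}}'\int H(\Gamma/\mathcal P)\,J_{\Gamma/\mathcal P}[W]\qquad(\mathbf p\text{ real}),\tag{25}$$

$$\dot W_\Gamma={\sum_{\mathcal P}}'\int\psi(\Gamma/\mathcal P)\,J_{\Gamma/\mathcal P}[W].\tag{26}$$

To check these, use as coordinates the differences within each block and the differences of the $c_A$. The Jacobian is one. The lines and legs leaving a block $A$ depend on its internal variables only through $\eta_h=\xi_h-c_A$. By (3), together with (21) or Lemma 4(b), they are holomorphic for $\|\eta_h\|<\theta^3\rho_A$.

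On the other hand, $\chi$ confines the vertices of the block to $|x_v-c_A|\le\rho_A/\theta$. The Taylor series in $\eta$ converges there together with all its derivatives. Integrating it term by term amounts to applying $W_{\Gamma[A]}(-i\partial_\eta)$, since $W_{\Gamma[A]}$ is by definition the result for a plane wave.

**Lemma 5.** *For polynomial vertices and $0<m\le1/\delta$, $W_\Gamma$ continues analytically to $z=0$. There it satisfies (25), and it is holomorphic for $0<|\epsilon|\le\epsilon_0$ in the norm $\|\cdot\|_{\rho_\Gamma}$. On the circle $|\epsilon|=\epsilon_0$,*

$$\|W_\Gamma\|_{\rho_\Gamma}\lesssim e^{2mE_\Gamma}\prod_v\|G_v\|_{r_v}.\tag{27}$$

*Proof.* With $\nu=d/2-1-z$, the Bessel series for the propagator is

$$\Delta(x)=\frac{\pi\,(4\pi)^{-d/2}}{\Gamma(1+z)\sin\pi\nu}\sum_{l\ge0}\frac{m^{2l}}{l!}\left[\frac{(x^2/4)^{l-\nu}}{\Gamma(l+1-\nu)}-\frac{m^{2\nu}(x^2/4)^l}{\Gamma(l+1+\nu)}\right].\tag{28}$$

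*Step 1: pure powers.* Replace each line by $(x^2)^{\alpha_e}$, where $\alpha_e$ is $l_e$ or $l_e-\nu$. By linearity we may take the vertices to be homogeneous, of total degree $n'$. We claim that for $|\epsilon|=\epsilon_0$ and $|z|=|\epsilon|/4E$,

$$\|W_\Gamma\|_{\rho_\Gamma}\lesssim(2\bar\rho)^{2\sum l_e}\prod_v\|G_v\|_{r_v},\tag{29}$$

uniformly in the $l_e$.

Consider first a single vertex. A closed line with $\alpha_e=l_e-\nu$ gives zero for large $\mathrm{Re}\,z$, and hence identically. The other closed lines are polynomials, and (29) follows from the two inequalities (18).

For more vertices we use (26) and induction. Allow each $c_A$ a complex shift of norm $(\theta^2-\theta)\rho_A\ge\delta^2$, and allow its legs displacements of norm $\theta\rho_A$. On the support of $\psi$, Lemmas 3 and 4 give two facts:

- every leg stays within $\rho_\Gamma/\theta$ of $c_\Gamma$ in the Lie norm;
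- every line between blocks has $\delta^4\le|x^2|\le(2\bar\rho)^2$, by (3).

Such a line is therefore $\lesssim(2\bar\rho)^{2l_e}$, and the plane waves are at most $e^{\rho_\Gamma|\mathbf p|/\theta}$.

Apply the first inequality (18) to each block in turn. The complex shifts let us bound any fixed number of derivatives in the $c_A$ by Cauchy's inequality, which is all that (15) requires. The second inequality (18) then shows that $\dot W_\Gamma$ obeys the bound (29).

To recover $W_\Gamma$, rescale the positions. This gives

$$\dot W^{(k)}_\Gamma=\omega\,W^{(k)}_\Gamma,\qquad\omega=k-n'+d(V_\Gamma-1)+2\sum_e\alpha_e .\tag{30}$$

If $E'$ lines are of the type $l_e-\nu$, then

$$\omega=\text{integer}+(E'-V_\Gamma+1)\,\epsilon+2E'z .$$

The last two terms together have modulus less than $1/2$. If $E'\ne V_\Gamma-1$, their modulus is at least $|\epsilon|/2$. If $E'=V_\Gamma-1$, it is at least $2|z|$. So $1/\omega$ is bounded independently of $k$, $n'$ and the $l_e$, and (29) follows.

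The same estimates hold, with other constants, locally uniformly for $0<|\epsilon|\le\epsilon_0$ and for all $z$ outside the discrete set where some $\omega$ vanishes. Thus (26) and (30) do supply the meromorphic continuation, in norm, from large $\mathrm{Re}\,z$.

*Step 2: the mass.* Now sum (29) with the coefficients in (28). On our circles $\sin\pi\nu$ is bounded away from zero, $|m^{2\nu}|\lesssim1$, and $|\Gamma(l+1\pm\nu)|^{-1}\le C(l+1)^2/l!$. Each line therefore contributes a factor

$$\lesssim\sum_l\frac{(l+1)^2(m\bar\rho)^{2l}}{(l!)^2}\le(1+m\bar\rho)^2e^{2m\bar\rho}\lesssim e^{2m},$$

where we used $m\le1/\delta$. This proves (27) on the circle $|z|=|\epsilon|/4E$.

*Step 3: removing $z$.* Inside this circle the only possible pole is at $z=0$. By induction the $W_{\Gamma[A]}$ in the primed sum of (25) have no such pole.

The lines in that sum are evaluated at separated points. There they are entire in $z$ and $\epsilon$, and they decay exponentially at large distance. By (15) and (18), the sum is regular at $z=0$. So is $I_\Gamma$, by (R1).

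The polar coefficients of $W_\Gamma$ are thus entire functions of $\mathbf p$ that vanish for real $\mathbf p$, so they vanish identically. The maximum principle now gives (27) at $z=0$. ∎

### 3.5 The $N$-point function at $L$ loops

**Theorem 1.** *For every 1PI graph $\Gamma_0$ there are constants $C$ and $a$ with the following property. For all homogeneous polynomial vertices of total degree $n$, all complex $m$, all complex conserved momenta, and every $j$,*

$$|Z_{\Gamma_0,j}(\mathbf p,m)|\le C(n+1)^a\,\big(|\mathbf p|+2E|m|\big)^{n+4L-2E}\prod_v\|G_v\| .\tag{31}$$

*The norms may be taken over conserved momenta. If the exponent is negative, the counterterm vanishes.*

*Proof.* Take $0<m\le1/\delta$. Define $RW_\Gamma=\sum_\gamma W_{\Gamma/\gamma}[Z]$, with the same counterterms as in (13). Apply (25) to each $\Gamma/\gamma$.

A partition of $\Gamma/\gamma$ is a partition of $\Gamma$ in which every member of $\gamma$ lies inside a block. The centers and radii of the blocks do not depend on $\gamma$. The sum over $\gamma$ therefore factorizes over blocks:

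$$RI_\Gamma=RW_\Gamma+{\sum_{\mathcal P}}'\int H(\Gamma/\mathcal P)\,J_{\Gamma/\mathcal P}[RW].\tag{32}$$

The left side is regular at $\epsilon=0$ by (R2). The induction of Step 3, now in the variable $\epsilon$, shows that $RW_\Gamma$ is regular as well. **The MS counterterms can thus be computed from the merged vertices alone:**

$$Z_{\Gamma,j}=-\oint_{|\epsilon|=\epsilon_0}\frac{d\epsilon}{2\pi i}\,\epsilon^{j-1}\sum_{\gamma\ne\{\Gamma\}}W_{\Gamma/\gamma}[Z].\tag{33}$$

Every counterterm here has degree at most $n+4L=O(1/\delta)$. Its norms at the radii $r_\Gamma$ and $\rho_\Gamma$ therefore differ by a bounded factor. Moreover, each line of $\Gamma$ belongs either to one member of $\gamma$ or to $\Gamma/\gamma$. Lemma 5 and induction on the number of lines then give

$$\|Z_{\Gamma,j}\|_{r_\Gamma}\lesssim e^{2mE_\Gamma}\prod_{v\in\Gamma}\|G_v\|_{r_v}.$$

For the whole graph $r_{\Gamma_0}=1$, and $|Z(\mathbf p)|\le\|Z\|_1\,e^{|\mathbf p|}$. Using (8), we obtain

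$$|Z_{\Gamma_0,j}(\mathbf p,m)|\lesssim e^{|\mathbf p|+2Em}\,(e\delta)^{-n}\prod_v\|G_v\| .$$

On the surface $|\mathbf p|+2Em=1/\delta=n+V$, the right side equals $e^V\delta^{-n}\prod_v\|G_v\|$. The counterterm is homogeneous of degree $n+4L-2E$, so (31) follows for all $m>0$.

Multiplying $\mathbf p$ and $m$ by a common phase gives complex $m$, and continuity gives $m=0$. The extension of the vertices made in section 2 changes only $C$ and $a$. ∎

By (19), the exponential rate in (31) is optimal at every loop order. We can now sum the derivative expansion.

**Theorem 2.** *Let the couplings be holomorphic in $\mathcal D_\Lambda$, and let $\Gamma$ be any 1PI graph with $E$ internal lines and $L$ loops.*

*(a) The derivative expansions of $\beta_\Gamma$ and of all the $Z_{\Gamma,j}$ converge absolutely and locally uniformly for*

$$|\mathbf p|+2E|m|<\Lambda .\tag{34}$$

*For $|\mathbf p|+2E|m|\le\Lambda''<\Lambda'<\Lambda$, with $C$ and $b$ depending only on $\Gamma$,*

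$$|\beta_\Gamma|\le\frac{C\,\Lambda'^{\,4L-2E}}{(1-\Lambda''/\Lambda')^{b}}\prod_v\sup_{\mathcal D_{\Lambda'}}|G_v| .\tag{35}$$

*(b) For each $\Lambda'<\Lambda$ there are probability measures $d\sigma$ on compact subsets of $\mathcal D_\Lambda$, and a kernel $K_\Gamma$, all independent of the couplings, such that for $|\mathbf p|+2E|m|<\Lambda'$,*

$$\beta_\Gamma(\mathbf p)=\int\prod_v\big[d\sigma(\zeta_v)\,G_v(\zeta_v)\big]\;K_\Gamma(\zeta_1,\dots,\zeta_V;\mathbf p,m).\tag{36}$$

*The kernel is continuous in the $\zeta_v$ and holomorphic in $\mathbf p$ and $m$.*

*(c) For $m=0$, the running couplings $G_N(\mathbf p;\mu)$ are holomorphic in the same $\mathcal D_\Lambda$ for all $\mu$, at every order of the expansion in loops and couplings.*

*Proof.* (a) Cauchy's inequality gives $\|G_v^{(k)}\|\le\Lambda'^{-k}\sup_{\mathcal D_{\Lambda'}}|G_v|$. There are at most $(n+1)^V$ ways to distribute $n$ derivatives among the vertices. Summing (31) gives convergence and the bound (35).

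(b) For each vertex choose a smooth, strictly convex norm ball that contains $\mathcal D_{\Lambda'}$ and has its closure in $\mathcal D_\Lambda$. Apply (4) to $G_v$, and average over orthogonal transformations of its argument. This gives

$$G_v=\int d\sigma(\zeta)\,G_v(\zeta)\,k_\zeta ,$$

where $k_\zeta$ is the average of $(1-\ell_\zeta)^{-M}$. Each $k_\zeta$ is an invariant vertex, holomorphic in $\mathcal D_{\Lambda'}$ and continuous in $\zeta$. Let $K_\Gamma$ be $\beta_\Gamma$ evaluated on the vertices $k_{\zeta_v}$. By (35), $\beta_\Gamma$ is a continuous multilinear function of the vertices, so it commutes with the integrals.

(c) Only finitely many graphs have given $N$, $L$ and $V$. By (a), each maps functions holomorphic in $\mathcal D_\Lambda$ to a function holomorphic in $\mathcal D_\Lambda$. Solving (14) by iteration gives, at each order, a polynomial in $\ln\mu$ whose coefficients are finite compositions of these maps. ∎

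If every vertex has at least four legs, then $2E\le4L+N-4$. In that case the complete $L$-loop $\beta$ function of $G_N$ converges for

$$\sum_i|p_i|+(4L+N-4)\,|m|<\Lambda .\tag{37}$$

Theorem 1 also says something about ordinary massless $\phi^4$ theory. Take all vertices but one to be constant. At each loop order, the anomalous dimension matrix of scalar operators with $n$ derivatives and a fixed number of fields then grows at most as a power of $n$, in the norm $\|\cdot\|$.

## 4 Concluding Remarks

The one-loop equations of [1] are the first terms of a renormalization group equation for nonlocal couplings that exists at every order. By (36), each term involves the unexpanded couplings only on a compact set of momenta. For massless fields the equation closes on the functions analytic in $\mathcal D_\Lambda$. In this sense, MS running never lowers the scale of nonlocality. A light mass reduces the radius by at most $2|m|$ per internal line, and the counterterms of tadpole graphs attain this reduction.

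Three questions remain open. We have not evaluated $K_\Gamma$ in closed form; it is defined by a convergent series whose terms are given by (26), (30) and (33). We have not found the best power $a$ in (31). Finally, our constants depend on the graph, so the results hold order by order. They do not establish convergence of the loop expansion, or of the series in $\ln\mu$.
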